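# Finite locally projective matroids of rank four

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rank-4 matroid is locally projective if contracting any point gives a projective plane. We show that every rank-4 sparse paving matroid is a restriction of a finite locally projective matroid. The latter can be chosen with arbitrarily long lines, and with all but an arbitrarily small proportion of its pairs of planes meeting in a line. On the other hand, every finite locally projective matroid with two modular planes is representable.

## 1. Introduction

A simple rank-4 matroid $M$ is **locally projective of order $n$** if $\operatorname{si}(M/e)$ is a projective plane of order $n$ for every element $e$. Matroids are finite unless we say otherwise. We call a matroid **embeddable** if it is a restriction of a projective geometry over a division ring.

In rank five or more, the corresponding local condition forces embeddability (Wille [18]; see also Kantor [11]). In rank four an extra hypothesis is needed. Kahn [10] showed that it suffices to assume the bundle theorem, an incidence condition that fails in the Vámos matroid. Frank [7] derived the bundle theorem when few coplanar lines are disjoint, and Metsch proved the following.

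**Theorem 1.1** (Metsch, [13]). *Every locally projective matroid of order $n$ with at least $n^3$ points is embeddable.*

The best-known problem here concerns **hypermodular** matroids, in which any two hyperplanes form a modular pair. In rank four this means that any two planes meet in a line. Kantor [11] conjectured that every finite hypermodular matroid is a restriction of a modular one. Hochstättler and Wilhelmi [9] reduced this to rank four and proved it equivalent to the sticky matroid conjecture of Poljak and Turzík [16]. Shin [17] has announced a proof, which we do not use. Finiteness is essential, since every finite matroid has a possibly infinite hypermodular extension [9].

In a locally projective matroid, any two planes *with a common point* meet in a line. How much structure does finiteness force under this local form of Kantor's hypothesis? We know of two earlier kinds of non-embeddable example. One is the Steiner system $S(3,6,22)$; see [6]. The other consists of two copies of a non-Desarguesian affine plane, with a further plane for each pair of parallel lines taken one from each copy. Both have two-point lines.

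In rank three, finiteness forces no configuration theorem: Conant, Freitag, Mubayi and Terry [4] recently proved that every simple rank-3 matroid is a restriction of a finite projective plane. Our main theorem is a rank-4 counterpart. A rank-4 matroid is **sparse paving** if every three elements are independent and any two $4$-element circuits share at most two elements.

**Theorem 1.2.** *Let $N$ be a rank-4 sparse paving matroid. For every sufficiently large odd prime power $q$, there is a locally projective matroid $M$ of order $n=q^2$ such that*

1. *$N$ is a restriction of $M$,*
2. *$M$ has $n^{5/2}+n^2$ points, and each of its lines has at least $\sqrt n+1$ points, and*
3. *the proportion of pairs of planes of $M$ that do not meet in a line is less than $1/n$.*

We can take $N$ to be the Vámos matroid, or the matroid of any Steiner quadruple system with at least eight points. Thus the bundle theorem does not follow from finiteness and local projectivity, even when all lines are long and almost all pairs of planes are modular. In particular, Kantor's conjecture has no approximate version of this kind.

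The construction also shows that the exponent in Theorem 1.1 cannot be lowered to $5/2$.

**Corollary 1.3.** *For every prime power $q\ge 3$, there is a non-embeddable locally projective matroid of order $n=q^2$ that satisfies (2) and (3).*

Our examples acquire $q+1$ modular planes when one line is added, but they then cease to be locally projective. The next theorem shows that this loss is unavoidable.

**Theorem 1.4.** *Every locally projective matroid of order $n$ with two modular planes is representable over $\mathrm{GF}(n)$.*

Such a matroid is hypermodular, so this proves a case of Kantor's conjecture. We do not settle that conjecture in general, nor do we extend Theorem 1.2 to all rank-4 matroids.

## 2. Matroids from spreads

Our matroid notation is that of [15]. This section applies the André–Bruck–Bose description of a translation plane [1, 3] in one more dimension.

Let $K=\mathrm{GF}(q)$ and $n=q^2$. Let $L$ be a $4$-dimensional $K$-space, and let $V=K^2\oplus L$. A **spread** of $L$ is a set $\mathcal S$ of $2$-dimensional subspaces whose nonzero vectors partition $L\setminus\{0\}$.

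Fix a spread $\mathcal S$. We call a subspace $X$ of $V$ **admissible** if $X\cap L$ is $0$, a member of $\mathcal S$, or $L$. In these three cases we set $\varepsilon(X)=0,1,2$, respectively, and we define
$$\rho(X)=\dim\big((X+L)/L\big)+\varepsilon(X).$$
Every subspace $X$ lies in a smallest admissible subspace $X^+$. It is the sum of $X$ and the smallest member of $\{0,L\}\cup\mathcal S$ containing $X\cap L$. For a set $A$ of $1$-dimensional subspaces of $V$, let $r(A)=\rho(\langle A\rangle^+)$.

**Lemma 2.1.** *The function $r$ is the rank function of a rank-4 matroid $M^+(\mathcal S)$ whose flats are the admissible subspaces.*

*Proof.* Let $X$ be admissible and let $e$ be a $1$-dimensional subspace not contained in $X$. We claim that $\rho((X+e)^+)=\rho(X)+1$.

If $e\not\subseteq X+L$, then $(X+e)\cap L=X\cap L$, and only the first term of $\rho$ increases. Otherwise $X+e=X+\langle v\rangle$ for some $v\in L\setminus X$, and the first term is unchanged. If $X\cap L=0$, then $(X+e)^+$ meets $L$ in the member of $\mathcal S$ containing $v$. If $X\cap L\in\mathcal S$, then $(X+e)^+$ contains $L$. Either way, $\varepsilon$ increases by one.

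So $r(A\cup\{e\})$ equals $r(A)$ when $e\subseteq\langle A\rangle^+$, and equals $r(A)+1$ otherwise. It follows that $r(A\cup\{e\})=r(A\cup\{f\})=r(A)$ implies $r(A\cup\{e,f\})=r(A)$. Together with $r(\emptyset)=0$, these are the local rank axioms. The description of the flats follows, and $\rho(V)=4$. ∎

Let $E$ be the set of $1$-dimensional subspaces not contained in $L$, and let $M(\mathcal S)=M^+(\mathcal S)|E$. We write $\Pi(\mathcal S)$ for the projective translation plane defined by $\mathcal S$. It has order $n$.

**Lemma 2.2.** *The matroid $M(\mathcal S)$ is simple, and $\operatorname{si}(M(\mathcal S)/e)\cong\Pi(\mathcal S)$ for every $e\in E$. Moreover, $M(\mathcal S)$ satisfies (2) and (3) of Theorem 1.2.*

*Proof.* An admissible subspace not contained in $L$ is spanned by the elements of $E$ that it contains. Hence these subspaces correspond to the nonempty flats of $M(\mathcal S)$, with rank given by $\rho$. Each $e\in E$ is admissible, so $M(\mathcal S)$ is simple. It has $q^5+q^4$ points, and its lines and planes are as follows.

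- The lines are the $2$-spaces meeting $L$ trivially and the $3$-spaces meeting $L$ in a member of $\mathcal S$. They have $q+1$ and $q^2$ points, respectively.
- The planes are the $4$-spaces meeting $L$ in a member of $\mathcal S$ and the $q+1$ hyperplanes of $V$ containing $L$.

This gives (2).

Fix $e\in E$ and identify $L$ with its image in $V/e$, where it is a hyperplane. The lines through $e$ become the $1$-spaces of $V/e$ outside $L$ and the members of $\mathcal S$. The planes through $e$ become the $3$-spaces meeting $L$ in a member of $\mathcal S$, together with $L$ itself. This is the André–Bruck–Bose model of $\Pi(\mathcal S)$.

For $\sigma\in\mathcal S$, the planes $X$ with $X\cap L=\sigma$ correspond to the complements of $L/\sigma$ in $V/\sigma$, so there are $n^2$ of them. Thus $M(\mathcal S)$ has $n^3+n^2+q+1$ planes.

Let $X$ and $Y$ be planes with $X\cap L\ne Y\cap L$. If neither contains $L$, then $X+Y=V$, so $X\cap Y$ is a $2$-space meeting $L$ trivially. If $Y$ contains $L$, then $X\cap Y$ is a $3$-space meeting $L$ in $X\cap L$. In both cases $X\cap Y$ is a line. Hence each plane meets all but at most $n^2-1$ of the others in a line, which gives (3). ∎

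*Proof of Corollary 1.3.* For $q\ge3$ there is a spread whose plane is non-Desarguesian, namely the Hall spread (see [5]). If $M(\mathcal S)$ were embeddable, then $\Pi(\mathcal S)$ would be a subplane of a Desarguesian plane, and so would be Desarguesian. ∎

In $M^+(\mathcal S)$, each of the $q+1$ planes containing $L$ meets every line and is therefore modular. These are the modular planes mentioned in the introduction.

## 3. Placing subspaces in a spread

In this section we find spreads that contain some prescribed subspaces and avoid others. We start with a regular spread and reverse pairwise disjoint reguli, a standard operation (see Bruck [2]). The work lies in making all the required reguli disjoint at once.

We use the following consequence of the Lang–Weil estimate [12]. Let $q$ be odd, let $\chi$ be the quadratic character of $K$ with $\chi(0)=0$, and let $\overline K$ be the algebraic closure of $K$. Suppose that $P\in K[x_1,\dots,x_t]$ has degree at most $d$ and is not a square in $\overline K[x_1,\dots,x_t]$. Then the hypersurface $y^2=P$ is absolutely irreducible, so
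$$\sum_{x\in K^t}\chi(P(x))=O_{t,d}\big(q^{t-1/2}\big).\tag{$*$}$$

**Lemma 3.1.** *For all positive integers $m$ and $c$, the following holds for every sufficiently large odd prime power $q$. Let $R_1,\dots,R_c$ be distinct $2$-dimensional subspaces of $K^m$, and let $b\le c$ be such that $R_1,\dots,R_b$ pairwise meet trivially. Then there are a linear map $z:K^m\to K^4$ and a spread $\mathcal S$ of $K^4$ such that $z$ is injective on each $R_j$, and $z(R_j)\in\mathcal S$ if and only if $j\le b$.*

*Proof.* For a $2\times2$ matrix $g$, we write $g^*=\operatorname{tr}(g)I-g$ for its adjugate. All implied constants depend only on $m$ and $c$.

If a linear map $\alpha:K^m\to K^2$ is bijective on $R_j$, we let $s_j:K^2\to R_j\subseteq K^m$ be the inverse of its restriction. For distinct $i,j\le b$, the map $s_i-s_j$ is injective because $R_i\cap R_j=0$.

**(1)** *We can choose $\alpha$ so that it is bijective on every $R_j$, and so that no two of the maps $s_i-s_j$, for $i<j\le b$, are proportional.*

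Let $B_j$ be an $m\times2$ matrix whose columns span $R_j$. Then $a_j=\det(\alpha B_j)$ is a nonzero polynomial in the entries of $\alpha$. The matrix
$$t_{ij}=a_jB_i(\alpha B_i)^*-a_iB_j(\alpha B_j)^*$$
has polynomial entries, and it equals $a_ia_j(s_i-s_j)$ when $a_ia_j\neq0$.

Consider distinct pairs $\{i,j\}$ and $\{k,l\}$ in $\{1,\dots,b\}$, labelled so that $i\notin\{k,l\}$. A nonzero vector $v\in R_i$ lies in none of $R_j,R_k,R_l$. So, over $\overline K$, a generic $\alpha$ with $\alpha v=0$ has rank one on $R_i$ and is bijective on $R_j$, $R_k$ and $R_l$. For such an $\alpha$, the matrix $t_{ij}$ has rank one and $t_{kl}$ has rank two, so the two are linearly independent. Regarding them as two vectors, we conclude that one of their $2\times2$ minors is a nonzero polynomial in $\alpha$.

Take one such minor for each two pairs. The product of these minors and all the $a_j$ is a nonzero polynomial of bounded degree. For large $q$ it has a non-root over $K$. This proves (1).

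We fix this $\alpha$. Let $\beta$ be a $2\times m$ matrix of variables, let $\nu$ be another variable, and set $g_j=\beta s_j$. For $i\neq j$, define a binary quadratic form in $u$ by
$$f_{ij}(u)=\det\big[\,(I+\nu g_j^*g_i)u,\ \ (g_i+g_j^*)u\,\big].$$
Let $D_{ij}\in K[\beta,\nu]$ be its discriminant.

At $\nu=0$ we have $f_{ij}(u)=\det[u,Xu]$, where $X=\beta(s_i-s_j)$. This form is zero exactly when $X$ is scalar, and its discriminant is
$$\delta_{ij}(\beta)=(X_{11}-X_{22})^2+4X_{12}X_{21}.$$

**(2)** *No product of a nonempty subfamily of $\{\nu\}\cup\{D_{ij}:i<j\le b\}$ is a square in $\overline K[\beta,\nu]$.*

Let $i<j\le b$ and $d=s_i-s_j$. Since $d$ is injective, $\beta\mapsto\beta d$ maps onto the space of $2\times2$ matrices. Hence $\delta_{ij}$ is a quadratic form of rank three, and so is absolutely irreducible. Its radical consists of those $\beta$ for which $\beta d$ is scalar.

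Suppose that $\delta_{kl}$ is proportional to $\delta_{ij}$, where $k<l\le b$, and let $d'=s_k-s_l$. Then $\beta d$ is scalar if and only if $\beta d'$ is. If some functional vanished on the image of $d$ but not on that of $d'$, we could take it as the first row of $\beta$ and make the second row zero. Then $\beta d=0$ while $\beta d'$ is not scalar, a contradiction. Thus $d'=dY$ for some $2\times 2$ matrix $Y$. Choosing $\beta$ with $\beta d=I$ shows that $Y$ is scalar. By (1), we have $(k,l)=(i,j)$.

So the $\delta_{ij}$ are pairwise non-proportional irreducible polynomials. A product that includes $\nu$ is divisible by $\nu$ exactly once. Any other product specializes at $\nu=0$ to a product of distinct $\delta_{ij}$. Neither can be a square. This proves (2).

**(3)** *We can give $\beta$ and $\nu$ values in $K$ such that*

- *(a) $\nu$ and all $D_{ij}$ with $i<j\le b$ are non-squares,*
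- *(b) $1+\nu\det g_j\ne0$ for every $j$, and*
- *(c) $f_{ji}$ is not the zero form whenever $i\le b<j$.*

The polynomials in (b) are nonzero. If $i\le b<j$, then $s_j\ne s_i$, so $\beta(s_j-s_i)$ is non-scalar for some $\beta$. Hence some coefficient of $f_{ji}$ is a nonzero polynomial in $\beta$ and $\nu$.

Let $p_0,\dots,p_s$ be the polynomials in (a), and let $t=2m+1$. There are only $O(q^{t-1})$ points of $K^t$ at which (b) or (c) fails or some $p_k$ vanishes. By (2) and $(*)$,
$$\sum_{x\in K^t}\ \prod_{k=0}^{s}\big(1-\chi(p_k(x))\big)=q^t+O\big(q^{t-1/2}\big).$$
The summands are bounded. So, for large $q$, there is a nonzero summand outside those $O(q^{t-1})$ points. At that point every $p_k$ is a non-square. This proves (3).

Let $F=K(\theta)$, where $\theta^2=\nu$. We identify $K^4$ with $F^2$ and set $z=\alpha+\theta\beta$. Then $z$ is injective on $R_j$, because $\alpha$ is, and
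$$U_j:=z(R_j)=(I+\theta g_j)K^2.$$
The determinant of $I+\theta g_j$ is $1+\nu\det g_j+\theta\operatorname{tr}g_j$, which is nonzero by (b). Let $C_j=\{\lambda x:\lambda\in F,\ x\in U_j\}$.

**(4)** *For $i\ne j$ and $u\in K^2$, we have $(I+\theta g_i)u\in C_j$ if and only if $f_{ij}(u)=0$.*

The adjugate of $I+\theta g_j$ is $I+\theta g_j^*$. So $(I+\theta g_i)u\in C_j$ if and only if the vector
$$(I+\theta g_j^*)(I+\theta g_i)u=(I+\nu g_j^*g_i)u+\theta(g_i+g_j^*)u$$
is an $F$-multiple of a vector of $K^2$. For $x,y\in K^2$, the vector $x+\theta y$ is such a multiple exactly when $\det[x,y]=0$. This proves (4).

By (a), each form $f_{ij}$ with $i<j\le b$ has no nontrivial zero. So (4) implies that $C_1,\dots,C_b$ pairwise meet only in $0$.

Each $C_i$ is a union of $1$-dimensional $F$-subspaces. Its nonzero vectors are also partitioned by the $q+1$ subspaces $\lambda U_i$, for $\lambda\in F^\times/K^\times$, since $\lambda K^2\cap\mu K^2=0$ unless $\lambda/\mu\in K$. We therefore obtain a spread $\mathcal S$ by taking

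- the subspaces $\lambda U_i$ with $i\le b$, and
- the $1$-dimensional $F$-subspaces contained in none of $C_1,\dots,C_b$.

It contains $U_1,\dots,U_b$.

Finally, let $j>b$. As $I+\theta g_j$ is invertible, $U_j$ is not a $1$-dimensional $F$-subspace. By (c) and (4), it is not contained in $C_i$ for any $i\le b$. Hence $U_j\notin\mathcal S$. ∎

## 4. Embedding sparse paving matroids

We now prove the main theorem. We turn the coplanarities of $N$ into a family of pairwise disjoint subspaces. Moorhouse and Williford [14] treated collinearities in a similar way to embed partial linear spaces in translation nets.

*Proof of Theorem 1.2.* Let $E(N)=\{1,\dots,m\}$. Let $q\ge m$ be an odd prime power large enough for Lemma 3.1 with $c=\binom m4$. Choose distinct $w_1,\dots,w_m\in K$. For $Z\subseteq E(N)$, define
$$R_Z=\Big\{x\in K^m:\ \operatorname{supp}(x)\subseteq Z,\ \ \sum_i x_i=\sum_i w_ix_i=0\Big\}.$$
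Then $\dim R_Z=\max(|Z|-2,0)$ and $R_Z\cap R_{Z'}=R_{Z\cap Z'}$.

It follows that the $4$-element sets $Z$ give distinct $2$-dimensional subspaces. Since $N$ is sparse paving, those given by circuits pairwise meet trivially. By Lemma 3.1, there are a linear map $z:K^m\to L$ and a spread $\mathcal S$ of $L$ such that, for every $4$-element set $Z$,

- $z$ is injective on $R_Z$, and
- $z(R_Z)\in\mathcal S$ if and only if $Z$ is a circuit of $N$.

Let $e_1,\dots,e_m$ be the standard basis of $K^m$. Let $P_i$ be the element of $M(\mathcal S)$ spanned by $((1,w_i),z(e_i))\in K^2\oplus L$. These elements are distinct, because the $w_i$ are.

For a $4$-element set $Z$, the span of $\{P_i:i\in Z\}$ maps onto $V/L$ and meets $L$ in the $2$-dimensional subspace $z(R_Z)$. This set of points therefore has rank three if $z(R_Z)\in\mathcal S$, and rank four otherwise. So $N$ and $M(\mathcal S)|\{P_1,\dots,P_m\}$ have the same bases. The remaining assertions follow from Lemma 2.2. ∎

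## 5. Two modular planes

A plane of a rank-4 matroid is **modular** if it meets every line. We show that one of two modular planes must be Desarguesian, and then apply the following theorem.

**Theorem 5.1** (Geelen and Kapadia, [8]). *For every finite field $\mathbb F$, a vertically $4$-connected matroid with a modular $\mathrm{PG}(2,\mathbb F)$-restriction is $\mathbb F$-representable.*

We need some standard facts about collineations [5, Section 3.1]. Let $T$ be a projective plane of order $n$ with a line $\ell$, and call the points off $\ell$ **affine**. Let $G$ be the group of collineations fixing $\ell$ pointwise.

- Each non-identity element of $G$ has a unique **centre**, a point all of whose lines it fixes. It fixes no affine point other than its centre.
- The identity and the elements with centre on $\ell$ form a normal subgroup $\Gamma$. The identity and those with a given centre $\sigma\in\ell$ form a normal subgroup $\Gamma_\sigma$.
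- If $\Gamma$ is transitive on the affine points and the stabilizer in $G$ of an affine point has order $n-1$, then $T\cong\mathrm{PG}(2,n)$. Indeed, $T$ is then a translation plane whose kernel has order $n$ [1].

*Proof of Theorem 1.4.* Let $T_0$ and $T_1$ be distinct modular planes of $M$. For $e\notin T_i$, every line through $e$ meets $T_i$, so $M|T_i\cong\operatorname{si}(M/e)$. Thus $T_0$ and $T_1$ are projective planes of order $n$. They meet in a line $\ell$. We use the notation above with $T=T_0$.

By considering $\operatorname{si}(M/\sigma)$ for $\sigma\in\ell$, we see that $\ell$ lies in exactly $n+1$ planes. Those other than $T_0$ and $T_1$ partition $Y=E(M)\setminus(T_0\cup T_1)$ into nonempty classes $Y_1,\dots,Y_{n-1}$. Projection from a point $y\in Y$ gives an isomorphism $\pi_y:T_0\to T_1$ that fixes $\ell$ pointwise.

**(1)** *For distinct $y,y'\in Y$, the map $\pi_{y'}^{-1}\pi_y$ is a non-identity element of $G$ whose centre is the point $p$ where $\operatorname{cl}(\{y,y'\})$ meets $T_0$. It belongs to $\Gamma$ if and only if $y$ and $y'$ are in the same class.*

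Suppose that the map fixes an affine point $x$. Then the line through $x$ and $\pi_y(x)$ contains both $y$ and $y'$, so $x=p$. Hence the map is not the identity. A line of $T_0$ through $p$ spans the same plane with $y$ as with $y'$, so it is fixed. Finally, $p\in\ell$ if and only if $\ell\cup\{y,y'\}$ lies in a plane. This proves (1).

**(2)** *The index $d=|G:\Gamma|$ is at least $n-1$, and $\Gamma_\sigma$ is nontrivial for every $\sigma\in\ell$.*

Choose $y_i\in Y_i$ for each $i$. By (1), the maps $\pi_{y_1}^{-1}\pi_{y_i}$ lie in distinct cosets of $\Gamma$.

For each $\sigma\in\ell$, the plane $\ell\cup Y_1$ is a line of the projective plane $\operatorname{si}(M/\sigma)$. So exactly $n$ lines through $\sigma$ meet $Y_1$, and in particular $|Y_1|\ge2$. Any two points of $Y_1$ are collinear with some point of $\ell$, so in fact $|Y_1|>n$. Hence, for every $\sigma\in\ell$, some two points of $Y_1$ are collinear with $\sigma$. Now (2) follows from (1).

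**(3)** $T_0\cong\mathrm{PG}(2,n)$.

This is clear for $n=2$, so we may assume that $d>1$. Each element of $G\setminus\Gamma$ fixes exactly one affine point. Counting these elements and dividing by $|G|$ gives
$$1-\frac1d=\sum_p\Big(1-\frac1{|G_p|}\Big),$$
where $p$ runs over representatives of the orbits of $G$ on affine points. Each nonzero term is at least $1/2$, so there is exactly one such term. For that $p$ we have $|G_p|=d\ge n-1$.

Let $\sigma\in\ell$. The group $G_p$ acts semiregularly on the $n-1$ other affine points of the line through $p$ and $\sigma$. So it has order $n-1$ and is transitive on them. The $\Gamma_\sigma$-orbit of $p$ contains one of these points, by (2), and is $G_p$-invariant because $\Gamma_\sigma$ is normal. It therefore contains all of them. As $\sigma$ was arbitrary, $\Gamma$ is transitive on the affine points. This proves (3).

Any two planes of $M$ have a common point, since each contains a line of the projective plane $T_0$. If two planes covered $E(M)$, then contracting a common point would give a projective plane covered by two lines, which is impossible. Hence $M$ has no vertical separation, and Theorem 5.1 shows that it is $\mathrm{GF}(n)$-representable. ∎

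We leave two questions open. First, is every simple rank-4 matroid a restriction of a finite locally projective matroid? Our proof uses the sparse paving hypothesis to make each circuit-hyperplane correspond to a single $2$-dimensional member of a spread. Second, is there a constant $C$ such that every locally projective matroid of order $n$ with at least $Cn^{5/2}$ points is embeddable? By Corollary 1.3, this exponent would be best possible.
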